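\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ca}{\mathcal A}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cf}{\mathcal F}
\newcommand{\ck}{\mathcal K}
\newcommand{\cl}{\mathcal L}
\newcommand{\cm}{\mathcal M}
\newcommand{\cp}{\mathcal P}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\qCat}{\mathbf{qCat}}
\newcommand{\Str}{\mathbf{Str}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Rari}{\mathbf{Rari}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\isf}{\twoheadrightarrow}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\tp}{tp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
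\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Definable $\infty$-cosmoi are accessible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an $\infty$-cosmos which is cosmologically embedded in an accessible one is itself accessible as soon as it can be described in infinitary first-order logic, whatever the form of the axioms. We deduce that a definable subcategory of an accessible $\infty$-category is presentable whenever it is complete. For ordinary categories, this says that the category of models of an arbitrary infinitary theory is locally presentable whenever it is complete. The proofs use no large cardinal hypotheses.
\end{abstract}

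\maketitle
\tableofcontents

\section{Introduction}

The $\infty$-categories which occur in practice come with structure. They have limits or colimits, they satisfy exactness conditions, they are fibred over a base. In the approach of Riehl and Verity \cite{RV}, the $\infty$-categories with a given kind of structure form an \emph{$\infty$-cosmos}, typically a non-full subcategory of a more basic one. The axioms for an $\infty$-cosmos concern limits. To obtain colimits and free constructions one needs in addition some control over size.

Bourke and Lack \cite{BL} supplied this control with their notion of \emph{accessible} $\infty$-cosmos, to which the homotopical adjoint functor theorem of \cite{BLV} applies. They showed, one construction at a time, that the principal examples of \cite{RV} are accessible. They also put forward the guiding idea that this should be so for nearly all, and perhaps all, examples of interest.

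The purpose of this paper is to turn that idea into a theorem. Call a subcategory \emph{definable} if its objects are those satisfying a set of sentences of infinitary first-order logic, and its morphisms are those preserving a set of formulas; Definition~\ref{def:main} makes this precise. No restriction is placed on the sentences or the formulas. They may use negation, conjunctions and disjunctions of any size, and any well-founded nesting of quantifiers over infinite families of elements.

\begin{theorem}\label{thm:cosmos}
Let $\ck$ be an accessible $\infty$-cosmos and $\cl\to\ck$ a cosmological embedding. If $\cl$ is definable in $\ck$, then $\cl$ is an accessible $\infty$-cosmos and the embedding is accessible.
\end{theorem}

Such an $\cl$ therefore has flexibly weighted homotopy colimits, and the embedding has a homotopical left adjoint. The point of the theorem is that nothing is assumed about filtered colimits. A general sentence is not preserved by filtered colimits, however highly filtered, and this is why the logical descriptions of accessible categories \cite{AR,MP} allow only axioms of a special form. It turns out that the presence of limits makes any such restriction unnecessary.

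The same phenomenon can be stated without reference to a model of $\infty$-categories. In this form one need not even ask that limits be computed as in the ambient $\infty$-category.

\begin{theorem}\label{thm:presentable}
Let $\cd$ be a definable subcategory of an accessible $\infty$-category $\cc$. If $\cd$ is complete or cocomplete, then $\cd$ is presentable and the inclusion $\cd\to\cc$ is accessible.
\end{theorem}

To our knowledge this is new even for ordinary categories, where it gives the following characterization.

\begin{theorem}\label{thm:ordinary}
A category is locally presentable if and only if it is complete and is equivalent to the category of models and homomorphisms of some infinitary first-order theory. The same holds with ``cocomplete'' in place of ``complete''.
\end{theorem}

The closest earlier result is due to Volger \cite{Volger}. He showed that if the models of a \emph{finitary} first-order theory are closed under limits, then they are closed under filtered colimits. Preservation theorems of this kind traditionally rest on the compactness theorem, and their infinitary analogues on strongly compact cardinals; see the work of Hodges and Shelah \cite{HS} on reduced products. Theorem~\ref{thm:ordinary} is also a consequence of Vop\v{e}nka's principle, under which every limit-closed full subcategory of a locally presentable category is locally presentable \cite[Chapter~6]{AR}. The idea of trading that principle for definability appears in \cite{BCMR}, where the hypothesis is the set-theoretic definability of a class of morphisms to be inverted.

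In another direction, the reflection theorems of Ad\'amek and Rosick\'y \cite[Theorem~2.48]{AR} and of Ragimov and Schlank \cite{RS} prove presentability for full subcategories closed under limits \emph{and} sufficiently filtered colimits. For us, closure under filtered colimits is the conclusion. Accessibility has also been established for various particular forms of axiom: by Bourke \cite{Bourke} and by Gambino and Tendas \cite{GT} for $2$-categories, and by Chu \cite{Chu} for adjointability conditions in presentable $(\infty,2)$-categories.

Our proof has two steps. The first is a preservation theorem which takes the place of compactness: an axiomatizable class of structures which is closed under products and retracts is closed under reduced products by sufficiently complete filters. The second is the observation that a sufficiently filtered colimit is a homotopy limit of reduced products.

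The paper is organized as follows. Section~\ref{sect:prelim} recalls what we need about accessible $\infty$-cosmoi and infinitary logic. In Section~\ref{sect:defn} we introduce definable subcategories and put them into a normal form. The preservation theorem, on which everything else depends, is proved in Section~\ref{sect:reduced}. We use it in Section~\ref{sect:filtered} to prove Theorems~\ref{thm:ordinary} and~\ref{thm:cosmos}, and in Section~\ref{sect:presentable} we deduce Theorem~\ref{thm:presentable}. Section~\ref{sect:apps} contains applications, together with examples showing that second-order definitions cannot be allowed.

\section{Preliminaries}\label{sect:prelim}

\subsection{Accessible categories and $\infty$-categories}

Our references are \cite{AR} and \cite{HTT}. We regard categories as $\infty$-categories when convenient, and say ``$\lambda$-presentable object'' in both settings. The letters $\kappa,\lambda,\mu$ denote infinite regular cardinals. Existence and preservation of $\lambda$-filtered colimits can be tested on $\lambda$-directed posets. We write $[X,Y]$ for the set of homotopy classes of maps $X\to Y$, and $\cp(\ca)$ for the $\infty$-category of presheaves of spaces on a small $\infty$-category $\ca$. A subcategory of an $\infty$-category is specified by a subcategory of its homotopy category, so that its mapping spaces are unions of components of the ambient ones.

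\subsection{Accessible $\infty$-cosmoi}

An $\infty$-cosmos \cite{RV} is a category $\ck$ enriched in quasicategories, with a class of isofibrations and with \emph{cosmological limits}: products, powers by simplicial sets, pullbacks of isofibrations, and limits of countable towers of isofibrations. We write $\ck_0$ for its underlying category, $\ck^\isf$ for its $\infty$-cosmos of isofibrations, and $\qCat$ for the $\infty$-cosmos of quasicategories.

A simplicial subcategory $\cl$ of $\ck$ is \emph{replete} if it is full on positive-dimensional arrows and contains all objects equivalent to its objects, all equivalences between its objects, and all morphisms isomorphic to its morphisms. If it is also closed under cosmological limits, then it is an $\infty$-cosmos, and the inclusion is called a \emph{cosmological embedding}.

Let $S$ be a diagram in $\ck$ indexed by a small category, and let $Q\to 1$ be a flexible (that is, projectively cellular) replacement of the terminal weight. The weighted limit $\{Q,S\}$ exists in $\ck$. If the strict limit $\{1,S\}$ also exists, it is said to be a \emph{homotopy limit} when $\{1,S\}\to\{Q,S\}$ is an equivalence. A strict colimit is a \emph{homotopy colimit} if each $\ck(-,A)$ sends it to a homotopy limit.

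Following \cite[Definition~3.1]{BL}, $\ck$ is \emph{accessible} if it is accessible as a simplicially enriched category, its isofibrations form an accessible and accessibly embedded subcategory of the arrow category, and sufficiently filtered colimits are homotopy colimits. We shall use the following results.

\begin{proposition}[Bourke--Lack, Bourke--Lack--Vok\v{r}\'inek]\label{prop:BL}
Let $\ck$ be an accessible $\infty$-cosmos and $\cl\to\ck$ a cosmological embedding.
\begin{enumerate}
\item There are arbitrarily large $\lambda$ for which $\ck$ is $\lambda$-accessible as an enriched category, $\lambda$-filtered colimits are homotopy colimits, and equivalences are closed under $\lambda$-filtered colimits. If $\ck_\lambda$ denotes the $\lambda$-presentable objects, then $\ck\to[\ck_\lambda\op,\SSet]$ is fully faithful and preserves limits and $\lambda$-filtered colimits.
\item If a diagram in $\cl$ has a strict limit in $\ck$ which is a homotopy limit, then the limit cone lies in $\cl$ and is a limit there.
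\item If $\cl_0$ is an accessible category and $\cl_0\to\ck_0$ an accessible functor, then $\cl$ is an accessible $\infty$-cosmos.
\item In that case $\cl$ has flexibly weighted homotopy colimits, and the embedding has a homotopical left adjoint: each $X\in\ck$ has a map $X\to X'$ with $X'\in\cl$ which induces equivalences $\cl(X',Y)\to\ck(X,Y)$ for all $Y\in\cl$.
\end{enumerate}
\end{proposition}

These are, in order, \cite[Remark~3.3, proof of Lemma~3.4, and Proposition~6.4]{BL}, \cite[Lemma~5.2]{BL}, \cite[Proposition~4.8]{BL}, and the results of \cite{BLV} recorded as \cite[Theorems~1.1 and~1.2]{BL}.

\subsection{Infinitary logic}

A \emph{signature} $\Sigma$ consists of a set of sorts and a set of operation and relation symbols, whose arities may be infinite. We write $\Str\,\Sigma$ for the locally presentable category of $\Sigma$-structures and homomorphisms. Sorts are allowed to be empty.

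The formulas of $L_{\lambda\lambda}$ are built from atomic ones using negation, conjunctions of fewer than $\lambda$ formulas, and existential quantification over fewer than $\lambda$ variables. The other connectives and quantifiers are abbreviations. By a \emph{formula} we mean a formula of some $L_{\lambda\lambda}$, and by a \emph{theory} a set of sentences. The models of a theory $T$ span a full subcategory $\Mod\,T$ of $\Str\,\Sigma$.

Call $\lambda$ \emph{adequate} for a signature and a set of formulas if it exceeds the arities and the numbers of sorts, symbols and formulas, and the formulas lie in $L_{\lambda\lambda}$. In this case $\lambda$-filtered colimits of structures are formed on underlying sets, and an atomic formula holds in the colimit just when it holds at some stage. When an adequate $\lambda$ has been fixed, a \emph{tuple} means a sequence of elements of length less than $\lambda$. Its \emph{shape} is the corresponding sequence of sorts.

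Let $\Psi$ be a set of formulas closed under subformulas. A substructure $A\subseteq X$ is \emph{$\Psi$-elementary} if each formula of $\Psi$, at each tuple of $A$, has the same truth value in $A$ as in $X$. By the \emph{Tarski--Vaught test} it suffices that whenever $\exists y\,\psi(x,y)$ lies in $\Psi$ and holds in $X$ at a tuple $a$ of $A$, there is a tuple $b$ of $A$ with $X\models\psi(a,b)$. Closing under witnesses gives the downward L\"owenheim--Skolem theorem \cite{Dickmann}.

\begin{proposition}\label{prop:LS}
Suppose that $\Sigma$ has arities less than $\lambda$ and that $\Psi\subseteq L_{\lambda\lambda}$. Let $\nu$ be an infinite cardinal with $\nu^{<\lambda}=\nu$ and $|\Sigma|,|\Psi|\le\nu$. Then every structure is the $\nu^+$-directed union of its $\Psi$-elementary substructures of cardinality at most $\nu$. Every structure of cardinality at most $\nu$ is $\nu^+$-presentable.
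\end{proposition}

\section{Definable subcategories}\label{sect:defn}

\begin{definition}\label{def:main}
Let $\cc$ be an accessible category or $\infty$-category. A subcategory $\cd$ is \emph{definable} if there are an accessible functor $R\colon\cc\to\Str\,\Sigma$, a theory $T$, and a set $\Phi$ of formulas, such that
\begin{enumerate}
\item an object $X$ lies in $\cd$ just when $RX\models T$;
\item a morphism $f\colon X\to Y$ between such objects lies in $\cd$ just when it \emph{preserves} $\Phi$, meaning that $RX\models\phi(a)$ implies $RY\models\phi(Rf(a))$ for all $\phi\in\Phi$ and all $a$.
\end{enumerate}
If $\Phi$ can be taken to be empty, we speak of a \emph{definable full subcategory}. A replete simplicial subcategory $\cl$ of an accessible $\infty$-cosmos $\ck$ is definable if $\cl_0$ is definable in $\ck_0$.
\end{definition}

The functor $R$ merely fixes a vocabulary. It might record the simplices of a quasicategory, the sets $[G,X]$ for a set of objects $G$, or the homology groups of a spectrum. Any set of such functors, and of natural operations between them, can be combined into a single $R$.

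\begin{example}\label{ex:lali}
Let $R$ send an isofibration of quasicategories $p\colon A'\to A$ to the structure with sorts $A'_n$ and $A_n$, whose operations are the simplicial operators and $p$. A map into $A'$ or $A$ from a fixed simplicial set is a family of simplices satisfying a set of equations, so we can quantify over such maps. There is thus a formula $\upsilon(x)$ saying that for all $n\ge1$, each lifting problem of $\partial\Delta^n\to\Delta^n$ against $p$ which sends the last vertex to $x$ has a solution. Take
\[
T=\{\forall a\,\exists x\,(px=a\wedge\upsilon(x))\},\qquad \Phi=\{\upsilon\}.
\]
By \cite[Proposition~5.5]{BL}, these define the $\infty$-cosmos $\Rari(\qCat)$ of isofibrations which are left adjoint left inverses.
\end{example}

\begin{example}\label{ex:flat}
A presheaf $P\in\cp(\ca)$ is \emph{$\mu$-flat} if it is a $\mu$-filtered colimit of representables. This happens just when every map to $P$ from a $\mu$-presentable presheaf $H$ factors, up to homotopy, through a representable. Necessity is clear. For sufficiency, apply the condition to colimits of $\mu$-small diagrams in $\ca_{/P}$ to see that $\ca_{/P}$ is $\mu$-filtered. So the $\mu$-flat presheaves form a definable full subcategory, with one axiom
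\[
\forall x\in[H,P]\ \bigvee_{A\in\ca,\ h\in[H,A]}\exists p\in[A,P]\ (ph=x)
\]
for each $H$.
\end{example}

We aim to show that every definable subcategory can be re-embedded as a full one, in such a way that its limits are preserved. The first step is a form of the L\"owenheim--Skolem theorem.

\begin{lemma}\label{lem:approx}
Let $\cd$ be definable in $\cc$. There is a $\mu$ such that every $X\in\cd$ is the colimit in $\cc$ of a $\mu$-directed diagram of objects $X_S\in\cd$ which are $\mu$-presentable in $\cc$, and such that for all $Y\in\cd$:
\begin{enumerate}[(a)]
\item a map $Y\to X_S$ lies in $\cd$ if and only if its composite with $X_S\to X$ does;
\item a map $X\to Y$ lies in $\cd$ if and only if all the composites $X_S\to Y$ do.
\end{enumerate}
In particular the diagram and its colimit cocone lie in $\cd$.
\end{lemma}

\begin{proof}
Let $\Psi$ consist of the subformulas of members of $T\cup\Phi$. Choose an adequate $\lambda$ such that $\cc$ is $\lambda$-accessible and $R$ preserves $\lambda$-filtered colimits. Choose an infinite $\nu$ with $\nu^{<\lambda}=\nu$ which bounds the cardinality of $RG$ for all $\lambda$-presentable $G$, and put $\mu=\nu^+$.

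Write $X=\colim_{i\in I}G_i$, with $I$ a $\lambda$-directed poset and each $G_i$ $\lambda$-presentable. For a $\lambda$-directed subset $S\subseteq I$ of cardinality at most $\nu$, the object $X_S=\colim_{i\in S}G_i$ is $\mu$-presentable. Call $S$ \emph{good} if $RX_S\to RX$ is an isomorphism onto a $\Psi$-elementary substructure.

Every $S_0\subseteq I$ of cardinality at most $\nu$ lies in a good set. To see this, build an increasing chain $(S_\xi)_{\xi<\lambda}$ of sets of cardinality at most $\nu$. We ask that each subset of $S_\xi$ of cardinality less than $\lambda$ have an upper bound in $S_{\xi+1}$, and that for each $i\in S_\xi$ and each tuple $a$ of $RG_i$:
\begin{itemize}
\item each equality or basic relation which holds of the image of $a$ in $RX$ holds already in $RG_j$, for some $j\ge i$ in $S_{\xi+1}$;
\item each formula $\exists y\,\psi(x,y)$ of $\Psi$ which holds of the image of $a$ in $RX$ has a witness coming from $RG_j$, for some $j\in S_{\xi+1}$.
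\end{itemize}
There are at most $\nu$ requirements at each stage. The union of the chain is good by the Tarski--Vaught test.

The good sets therefore form a $\mu$-directed poset with union $I$, and so $X=\colim_SX_S$ \cite[Section~4.2.3]{HTT}. Each $RX_S\to RX$ preserves and reflects the formulas of $\Psi$. This gives $X_S\in\cd$ and (a). It also gives (b), since each tuple of $RX$ lies in some $RX_S$.
\end{proof}

\begin{proposition}\label{prop:normal}
Let $\cd$ be definable in $\cc$. There is a small full subcategory $\ca$ of $\cd$ such that
\begin{enumerate}
\item the restricted Yoneda functor $E\colon\cd\to\cp(\ca)$ is fully faithful;
\item any colimit preserved by $E$ is preserved by the inclusion $\cd\to\cc$;
\item the essential image of $E$ is a definable full subcategory of $\cp(\ca)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may suppose that $\cc$ is cocomplete. Indeed, for suitable $\lambda$ we can embed $\cc$ in $\cp(\cc_\lambda)$ as the $\lambda$-flat presheaves, replace $R$ by the cocontinuous extension of its restriction to $\cc_\lambda$, and add the vocabulary and axioms of Example~\ref{ex:flat}. This embedding reflects colimits, so (2) is unaffected.

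Take $\mu$ as in Lemma~\ref{lem:approx}, and let $\ca$ consist of representatives of the objects of $\cd$ which are $\mu$-presentable in $\cc$. Write $P\mapsto|P|$ for the cocontinuous functor $\cp(\ca)\to\cc$ extending the inclusion of $\ca$.

Let $X=\colim_SX_S$ be as in the lemma. For $A\in\ca$ we have $\cc(A,X)\simeq\colim_S\cc(A,X_S)$, and by (a) this restricts to $\cd(A,X)\simeq\colim_S\cd(A,X_S)$. Thus $EX$ is the colimit of the representables $EX_S$. It is therefore $\mu$-flat, and the canonical map $|EX|\to X$ is an equivalence. This proves (2). By (b), the equivalence $\cc(X,Y)\simeq\lim_S\cc(X_S,Y)$ restricts to
\[
\cd(X,Y)\simeq\lim\nolimits_S\cd(X_S,Y)\simeq\cp(\ca)(EX,EY),
\]
which proves (1).

For any presheaf $P$ there is a canonical map $u_A\colon PA\to\cc(A,|P|)$, natural in $A\in\ca$. If $P$ is $\mu$-flat then $u_A$ is a filtered colimit of inclusions $\cd(A,B)\to\cc(A,B)$, and so is an inclusion of components. It follows that $P$ is in the essential image of $E$ if and only if
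\begin{enumerate}[(i)]
\item $P$ is $\mu$-flat and $R|P|\models T$;
\item for each $A$, a class $x\in[A,|P|]$ is in the image of $\pi_0u_A$ just when it preserves $\Phi$.
\end{enumerate}
Indeed these conditions hold for $P=EX$, and when they hold the $u_A$ identify $P$ with $E|P|$.

Now send $P$ to the structure consisting of the sets and operations of Example~\ref{ex:flat}, the structure $R|P|$, the sets $[A,|P|]$, the operations $\pi_0u_A$, and the operation $x\mapsto Rx(a)$ for each element $a$ of each $RA$. This is an accessible functor of $P$. The statement that $x$ preserves $\Phi$ is the conjunction of the formulas $\phi(Rx(a))$ over all $\phi\in\Phi$ and $a$ with $RA\models\phi(a)$. So (i) and (ii) amount to a theory, and (3) follows.
\end{proof}

For ordinary categories we can go on to eliminate $R$. We view $[\ca\op,\Set]$ as the category of models of an equational theory, with a sort for each object of $\ca$ and a unary operation for each morphism.

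\begin{lemma}\label{lem:translate}
Each definable full subcategory of $[\ca\op,\Set]$ has the form $\Mod\,T'$ for a theory $T'$ in this signature.
\end{lemma}

\begin{proof}
Let it be defined by $R$ and $T$, and choose an adequate $\lambda$ such that $R$ preserves $\lambda$-filtered colimits. Let $B$ and $C$ range over a set of representatives of the $\lambda$-presentable presheaves. Then $RP$ is the $\lambda$-filtered colimit of the $RB$, taken over all maps $x\colon B\to P$. Such a map is a family of elements of $P$ satisfying a set of equations, so can be quantified over.

For each subformula $\psi$ of a member of $T$, each $B$, and each tuple $b$ of $RB$ of the appropriate shape, we define a formula $\psi_{B,b}(x)$ such that
\[
P\models\psi_{B,b}(x)\iff RP\models\psi(Rx(b))
\]
for all $x\colon B\to P$. If $\psi$ is atomic, we take
\[
\bigvee_{f\colon B\to C,\ RC\models\psi(Rf(b))}\ \exists z\colon C\to P\ (zf=x).
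\]
The translation commutes with negations and conjunctions. If $\psi$ is $\exists y\,\chi$, we take
\[
\bigvee_{f\colon B\to C,\ c\text{ in }RC}\ \exists z\colon C\to P\ \bigl(zf=x\wedge\chi_{C,(Rf(b),c)}(z)\bigr).
\]
The required equivalence follows by induction from the description of $\lambda$-filtered colimits of structures. Taking $B$ to be the empty presheaf translates the sentences of $T$. These translations, together with the equations for presheaves, form $T'$.
\end{proof}

\section{Reduced products}\label{sect:reduced}

Let $\cf$ be a proper filter on a set $I$. It is \emph{$\kappa$-complete} if it is closed under intersections of fewer than $\kappa$ sets. The \emph{reduced product} of a family of structures $(X_i)_{i\in I}$ is the colimit
\[
\colim_{U\in\cf}\ \prod_{i\in U}X_i
\]
taken along the projections. If $\cf$ is $\kappa$-complete then this colimit is $\kappa$-directed. The goal of this section is the following result.

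\begin{theorem}\label{thm:reduced}
Let $T$ be a theory whose models are closed in $\Str\,\Sigma$ under products and retracts. Then there is a $\kappa$ such that they are closed under reduced products by $\kappa$-complete filters.
\end{theorem}

We shall show that a suitable small elementary substructure of the reduced product is a retract of an elementary substructure of an ordinary product.

Replace $T$ by a single sentence $\phi$, let $\Psi$ be its set of subformulas, and fix an adequate $\lambda$. For an ordinal $\beta$ and a tuple $a$ of a structure $X$, define the \emph{$\beta$-type} $\tp_\beta(X,a)$ recursively. It consists of the shape of $a$, the set of atomic formulas which $a$ satisfies, and the set
\[
\{(\gamma,\tp_\gamma(X,ab)) : \gamma<\beta,\ b\text{ a tuple of }X\},
\]
where $ab$ denotes concatenation. By induction, there is only a set of $\beta$-types, and $\tp_\beta(X,a)$ determines the truth value at $a$ of each formula of $L_{\lambda\lambda}$ of quantifier rank at most $\beta$. Let $\alpha$ be the quantifier rank of $\phi$. Fix a cardinal $\theta\ge\lambda$ which bounds the total number of $\beta$-types for $\beta\le\alpha$. It then also bounds the number of shapes.

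The \emph{$\beta$-profile} of a tuple $a$ of a product $P=\prod_{v\in V}X_v$ is the function which assigns to each $\beta$-type $\sigma$ the cardinal
\[
\min\bigl(\theta^+,\ |\{v\in V:\tp_\beta(X_v,a_v)=\sigma\}|\bigr).
\]
The next lemma is an infinitary form of the analysis of products due to Mostowski \cite{Mostowski} and to Feferman and Vaught \cite{FV}.

\begin{lemma}\label{lem:profile}
Let $\beta\le\alpha$. If tuples $a$ and $a'$ of $P$ have the same shape and the same $\beta$-profile, then $\tp_\beta(P,a)=\tp_\beta(P,a')$.
\end{lemma}

\begin{proof}
We argue by induction on $\beta$. An atomic formula holds in $P$ just when it holds in every factor, so $a$ and $a'$ satisfy the same atomic formulas. By symmetry and the inductive hypothesis, it remains to find, for each $\gamma<\beta$ and each tuple $b$, a tuple $b'$ of the same shape such that $ab$ and $a'b'$ have the same $\gamma$-profile.

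Let $V_\sigma$ and $V'_\sigma$ be the sets of indices at which $a$ and $a'$, respectively, have $\beta$-type $\sigma$. Partition $V_\sigma$ into sets $V_{\sigma\tau}$ according to the $\gamma$-type $\tau$ of $a_vb_v$. We claim that $V'_\sigma$ can be partitioned into sets $V'_{\sigma\tau}$ with
\begin{equation}\label{eq:sizes}
\min(\theta^+,|V'_{\sigma\tau}|)=\min(\theta^+,|V_{\sigma\tau}|).
\end{equation}
If $|V_\sigma|\le\theta$, transport the partition along a bijection $V_\sigma\cong V'_\sigma$. Otherwise both sets have at least $\theta^+$ elements. Since there are at most $\theta$ types, so does some $V_{\sigma\tau_0}$. Choose disjoint subsets of $V'_\sigma$ of cardinalities $\min(\theta^+,|V_{\sigma\tau}|)$, and add whatever is left over to the one indexed by $\tau_0$. This proves the claim.

If $v\in V'_{\sigma\tau}$ then $V_{\sigma\tau}$ is non-empty, so the pair $(\gamma,\tau)$ occurs in $\sigma$. We can therefore choose $b'_v$ with $\tp_\gamma(X_v,a'_vb'_v)=\tau$. Summing \eqref{eq:sizes} over $\sigma$ shows that the resulting $b'$ is as required.
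\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduced}]
Put $\kappa=(2^\theta)^+$. Let $Z$ be the reduced product of models $(X_i)_{i\in I}$ by a $\kappa$-complete filter $\cf$.

\smallskip\noindent
\emph{Step 1: a small substructure $A$ of $Z$.}
Each tuple $a$ of $Z$ is represented by a tuple $(a_i)_{i\in U}$ for some $U\in\cf$, and any two representatives agree on a set in $\cf$. For a set $W$ of $\alpha$-types, say that $a$ \emph{has types in} $W$ if
\[
\{i\in U:\tp_\alpha(X_i,a_i)\in W\}\in\cf.
\]
As $W$ and the shape vary, this gives at most $2^\theta$ relations on $Z$. Apply Proposition~\ref{prop:LS}, with $\nu=2^\theta$, to the expansion of $Z$ by these relations. We obtain a substructure $A\subseteq Z$ of cardinality at most $2^\theta$ such that
\begin{enumerate}[(i)]
\item $A\models\phi$ if and only if $Z\models\phi$;
\item if $a$ is a tuple of $A$, and $ac$ has types in $W$ for some tuple $c$ of $Z$, then this is so for some tuple $c$ of $A$ of the same shape.
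\end{enumerate}
Since $A$ is $\kappa$-presentable, the inclusion $A\to Z$ lifts to a homomorphism $s\colon A\to\prod_{i\in U}X_i$ for some $U\in\cf$. There are at most $2^\theta$ pairs $(a,W)$ with $a$ a tuple of $A$. So by $\kappa$-completeness we may shrink $U$ to ensure that
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item if a tuple $a$ of $A$ has types in $W$, then $\tp_\alpha(X_i,s(a)_i)\in W$ for \emph{every} $i\in U$.
\end{enumerate}

\smallskip\noindent
\emph{Step 2: a structure $B$ of which $A$ is a retract.}
Let $S$ be a set of cardinality $\theta^{++}$, let $V=U\times S$, and put $X_v=X_i$ for $v=(i,t)$. The product $P=\prod_{v\in V}X_v$ is a model of $\phi$. Define $d\colon A\to P$ by $d(a)_{(i,t)}=s(a)_i$.

Call a subset of $V$ \emph{negligible} if it has cardinality at most $\theta^+$. A union of at most $\theta$ negligible sets is negligible, and no negligible set contains a whole fibre $\{i\}\times S$. Let $B$ consist of those elements of $P$ which agree, outside a negligible set, with some $d(a)$. As tuples have length less than $\lambda\le\theta$, each tuple $b$ of $B$ agrees outside a negligible set with $d(a)$ for some tuple $a$ of $A$. In particular $B$ is a substructure of $P$.

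If such a tuple $b$ satisfies an atomic formula, then so does $s(a)$, as we see by looking at one point in each fibre. Hence so does $a$. Applied to equality, this shows that $a$ is determined by $b$. Applied in general, it shows that $b\mapsto a$ is a homomorphism $B\to A$. This homomorphism is a retraction of $d\colon A\to B$.

\smallskip\noindent
\emph{Step 3: $B$ is $\Psi$-elementary in $P$.}
Let $b$ be a tuple of $B$ and $e$ a tuple of $P$. By Lemma~\ref{lem:profile} and the Tarski--Vaught test, it suffices to find a tuple $e'$ of $B$, of the same shape as $e$, such that $be$ and $be'$ have the same $\alpha$-profile.

Let $a$ be the tuple of $A$ corresponding to $b$. Let $W$ be the set of those types which occur as $\tp_\alpha(X_v,b_ve_v)$ for at least $\theta^+$ indices $v$. Choose a negligible set $N$ which contains
\begin{itemize}
\item all $v$ with $b_v\ne d(a)_v$;
\item all $v$ with $\tp_\alpha(X_v,b_ve_v)\notin W$, of which there are at most $\theta$;
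\item for each $\tau\in W$, a set of $\theta^+$ indices $v$ with $\tp_\alpha(X_v,b_ve_v)=\tau$.
\end{itemize}
For each $i\in U$, pick $v(i)\in\{i\}\times S$ outside $N$. Then $b_{v(i)}=s(a)_i$, and the type of $s(a)_i\,e_{v(i)}$ lies in $W$. So $(e_{v(i)})_{i\in U}$ represents a tuple $c$ of $Z$ for which $ac$ has types in $W$. By (ii) there is such a tuple $c$ in $A$. For this $c$, define
\[
e'_v=\begin{cases} e_v & \text{if } v\in N,\\ d(c)_v & \text{if } v\notin N.\end{cases}
\]
Then $e'$ is a tuple of $B$. The tuples $be$ and $be'$ agree on $N$, and at each index outside $N$ both have their type in $W$; for $be'$ this is (iii). Thus each type not in $W$ occurs at exactly the same indices for the two tuples, while each type in $W$ occurs at least $\theta^+$ times for both. The profiles are equal.

\smallskip
Since $P\models\phi$, Step 3 gives $B\models\phi$. Its retract $A$ is then a model of $\phi$, and so by (i) is $Z$.
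\end{proof}

\begin{remark}
Closure under retracts cannot be omitted. The atomic Boolean algebras are axiomatizable and closed under products. But for every $\kappa$, the reduced power of $\{0,1\}$ by the $\kappa$-complete filter of cobounded subsets of $\kappa$ is non-trivial and atomless.
\end{remark}

\section{Filtered colimits from limits}\label{sect:filtered}

\subsection{A cosimplicial resolution}

Let $I$ be a directed poset, and let $X$ be an $I$-indexed diagram in a category with products. For $i\in I$, let $C_i$ be the cosimplicial replacement \cite{BK} of the restriction of $X$ to the elements above $i$. Thus
\[
C_i^n=\prod_{i\le i_0\le\dots\le i_n}X_{i_n}.
\]
For $\delta\colon[m]\to[n]$, the component of $C_i^m\to C_i^n$ at $(i_0,\dots,i_n)$ is the projection at $(i_{\delta(0)},\dots,i_{\delta(m)})$ followed by $X_{i_{\delta(m)}}\to X_{i_n}$. The maps $X_i\to X_{i_0}$ define a coaugmentation $X_i\to C_i$. For $i\le j$ there is a projection $C_i\to C_j$, compatible with $X_i\to X_j$. When the levelwise colimit exists, we write
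\[
Z(X)=\colim_{i\in I}C_i.
\]

\begin{lemma}\label{lem:resolution}
\leavevmode
\begin{enumerate}
\item The coaugmentation exhibits $X_i$ as the limit of $C_i$. In an $\infty$-cosmos, this is a homotopy limit.
\item If $I$ is $\kappa$-directed and $X$ is a diagram of structures, then each $Z(X)^n$ is a reduced product, by a $\kappa$-complete filter, of objects in the diagram.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $C_i^{-1}=X_i$. Let $C_i^n\to C_i^{n-1}$ be the map whose component at $(i_0,\dots,i_{n-1})$ is the projection at $(i,i_0,\dots,i_{n-1})$. These maps are extra codegeneracies, so the coaugmented cosimplicial object is split. Split coaugmented objects are preserved by all functors, and are limit diagrams in any category or $\infty$-category \cite[Lemma~6.1.3.16]{HTT}. In an $\infty$-cosmos $\ck$, each $\ck(G,X_i)$ is therefore both the strict limit and the homotopy limit of the cosimplicial quasicategory $\ck(G,C_i)$.

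(2) On the set of all chains $i_0\le\dots\le i_n$ in $I$, take the filter generated by the sets $\{i_0\ge i\}$ for $i\in I$. It is $\kappa$-complete since $I$ is $\kappa$-directed, and the generating sets are cofinal in the colimit defining the reduced product.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $\cd$ be a definable subcategory of an ordinary accessible category $\cc$. Suppose that $\cd$ has products and that idempotents split in $\cd$. Then for all sufficiently large $\kappa$:
\begin{enumerate}
\item for each $\kappa$-directed diagram $X$ in $\cd$, the colimit $Z(X)$ exists in $\cd$ and is preserved by the inclusion $\cd\to\cc$;
\item if each such $Z(X)$ has a limit in $\cd$, then $\cd$ is an accessible category and the inclusion is an accessible functor.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\cd$ is an ordinary category, the functor $E$ of Proposition~\ref{prop:normal} lands in $[\ca\op,\Set]$, which is closed in $\cp(\ca)$ under filtered colimits. Its essential image $\ce$ is thus a definable full subcategory of $[\ca\op,\Set]$. By Lemma~\ref{lem:translate} it is the category of models of a theory. Now $E$ is fully faithful and preserves limits, so $\ce$ is closed under products and retracts. Let $\kappa$ be at least as large as the cardinal given by Theorem~\ref{thm:reduced}.

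(1) By Lemma~\ref{lem:resolution}(2), each $\colim_iEC_i^n$ is a reduced product of objects of $\ce$ by a $\kappa$-complete filter, and so lies in $\ce$. The colimit $Z(X)$ therefore exists in $\cd$ and is preserved by $E$. By Proposition~\ref{prop:normal}(2), it is preserved by the inclusion.

(2) The limit of a cosimplicial presheaf of sets is an equalizer, and so commutes with filtered colimits. Hence
\[
E(\lim Z(X))\cong\lim\bigl(\colim_iEC_i\bigr)\cong\colim_i\bigl(\lim EC_i\bigr)\cong\colim_iEX_i.
\]
Thus $\ce$ is closed under $\kappa$-directed colimits. By Proposition~\ref{prop:LS}, applied with $\nu\ge\kappa$, it is accessible. So $\cd$ is accessible, and its $\kappa$-directed colimits are preserved by $E$ and hence by the inclusion.
\end{proof}

\subsection{Ordinary categories}

\begin{proof}[Proof of Theorem~\ref{thm:ordinary}]
A locally presentable category is complete and cocomplete, and is the category of models of a theory \cite[Chapter~5]{AR}. Conversely, $\Mod\,T$ is definable in $\Str\,\Sigma$. If it is complete, then it is accessible by Proposition~\ref{prop:criterion}, and so is locally presentable \cite[Corollary~2.47]{AR}. If it is cocomplete, then the fully faithful functor $E$ of Proposition~\ref{prop:normal} has a left adjoint, and so it is complete.
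\end{proof}

\subsection{$\infty$-cosmoi}

An $\infty$-cosmos need not have equalizers, so here the limit of $Z(X)$ must be obtained homotopically.

\begin{proof}[Proof of Theorem~\ref{thm:cosmos}]
By Proposition~\ref{prop:BL}(3), it suffices to show that $\cl_0$ and the inclusion $\cl_0\to\ck_0$ are accessible. We shall apply Proposition~\ref{prop:criterion}.

The category $\cl_0$ has products, formed as in $\ck_0$. An idempotent in $\cl_0$ splits in the accessible category $\ck_0$. The splitting is a strict limit indexed by the monoid $\{1,e\}$ with $e^2=e$. The terminal weight on this monoid is a retract of the representable one, hence projectively cofibrant, and so the limit is a homotopy limit. By Proposition~\ref{prop:BL}(2), the idempotent splits in $\cl_0$.

Fix a flexible replacement $Q\to1$ of the terminal weight on the simplex category $\Delta$. Choose $\lambda$ as in Proposition~\ref{prop:BL}(1), so large that the functors
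\[
\{1,-\},\ \{Q,-\}\colon[\Delta,\SSet]\to\SSet
\]
preserve $\lambda$-filtered colimits. Take $\kappa\ge\lambda$ as in Proposition~\ref{prop:criterion}, and let $X$ be a $\kappa$-directed diagram in $\cl_0$. By part (1) of that proposition, $Z(X)$ is a cosimplicial object of $\cl$ which is the colimit of the $C_i$ in $\ck$.

Let $W$ be either $1$ or $Q$. Each $\{W,C_i\}$ exists in $\ck$, and for $\lambda$-presentable $G\in\ck$ we have
\[
\ck\bigl(G,\colim_i\{W,C_i\}\bigr)\cong\colim_i\{W,\ck(G,C_i)\}\cong\{W,\ck(G,Z(X))\}.
\]
The fully faithful functor $\ck\to[\ck_\lambda\op,\SSet]$ reflects limits. So $\{W,Z(X)\}$ exists in $\ck$ and is given by $\colim_i\{W,C_i\}$.

The comparison $\{1,Z(X)\}\to\{Q,Z(X)\}$ is thus the $\kappa$-directed colimit of the comparisons $\{1,C_i\}\to\{Q,C_i\}$. These are equivalences by Lemma~\ref{lem:resolution}(1), and hence so is their colimit. In other words, $Z(X)$ has a strict limit in $\ck$ which is a homotopy limit. By Proposition~\ref{prop:BL}(2) it has a limit in $\cl$, and Proposition~\ref{prop:criterion}(2) completes the proof.
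\end{proof}

\begin{remark}
The proof applies, with $\kappa$ increased if necessary, whenever $\cl_0$ is a definable subcategory of \emph{some} accessible category $\cc$ and $\cl_0\to\ck_0$ is the restriction of an accessible functor $\cc\to\ck_0$. One may therefore use auxiliary structure in describing the objects of $\cl$. In this form the condition is clearly also necessary for accessibility.
\end{remark}

\section{Presentable $\infty$-categories}\label{sect:presentable}

\begin{proof}[Proof of Theorem~\ref{thm:presentable}]
Use Proposition~\ref{prop:normal} to identify $\cd$ with a definable full subcategory of $\cp(\ca)$. If $\cd$ is cocomplete then $E$ has a left adjoint, and so $\cd$ is complete. Since $E$ preserves limits, in either case $\cd$ is closed under limits in $\cp(\ca)$.

Present $\cp(\ca)$ by simplicial presheaves with the injective model structure \cite[Sections~4.2.4 and~A.3.3]{HTT}. This model structure is combinatorial, and all its objects are cofibrant. It is simplicial, and hence also enriched over the Joyal model structure. By \cite[Proposition~3.5]{BL}, these properties ensure that the fibrant objects form an accessible $\infty$-cosmos $\ck$, whose isofibrations are the fibrations. The homs of $\ck$ are Kan complexes, and its homotopy coherent nerve is $\cp(\ca)$. Homotopy limits and colimits in $\ck$ are limits and colimits in $\cp(\ca)$ \cite[Theorem~4.2.4.1]{HTT}. In particular the functor $\ck_0\to\cp(\ca)$ is accessible, and it sends cosmological limits to limits, a power being the limit of a constant diagram.

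Let $\cl$ be the full simplicial subcategory of $\ck$ on the objects which represent objects of $\cd$. It is replete and closed under cosmological limits. It is also definable, using the composite of $\ck_0\to\cp(\ca)$ with the functor defining $\cd$. By Theorem~\ref{thm:cosmos}, the embedding $\cl\to\ck$ is accessible.

We may thus choose $\kappa$ such that $\cl$ is closed in $\ck$ under $\kappa$-directed colimits, and these are homotopy colimits. Every diagram in $\cp(\ca)$ indexed by a poset is equivalent to a strict diagram in $\ck$ \cite[Proposition~4.2.4.4]{HTT}. So $\cd$ is closed in $\cp(\ca)$ under $\kappa$-directed colimits. By Proposition~\ref{prop:BL}(4) it is also reflective. It is therefore an accessible localization of $\cp(\ca)$, and so is presentable \cite[Theorem~5.5.1.1]{HTT}. Finally, $\cd\to\cc$ preserves $\kappa$-directed colimits by Proposition~\ref{prop:normal}(2).
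\end{proof}

\section{Applications and counterexamples}\label{sect:apps}

\subsection{$\infty$-categories with structure}

As in Example~\ref{ex:lali}, any condition on a quasicategory or an isofibration which is obtained by quantifying over diagrams of a set of shapes is given by a formula. So whenever conditions of this kind are known to determine a cosmologically embedded $\infty$-cosmos, it is accessible, and there is nothing further to check. This applies to limits and colimits of a set of shapes, to exactness conditions between them, and to the various kinds of fibration.

In a general $\infty$-cosmos $\ck$, such notions are defined representably, and this involves quantifying over all objects of $\ck$. The argument which Bourke and Lack use for left adjoint left inverses \cite[Proposition~5.3]{BL} shows that this does no harm. Given a cosmological embedding $\cm\to\qCat^\isf$, define a simplicial subcategory $\cm(\ck)$ of $\ck^\isf$, full on positive-dimensional arrows, as follows. An isofibration $p$ belongs to it if $\ck(C,p)$ and $\ck(c,p)$ lie in $\cm$ for all objects $C$ and morphisms $c$ of $\ck$. A morphism $f$ between two such isofibrations belongs to it if each $\ck(C,f)$ lies in $\cm$.

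\begin{theorem}\label{thm:representable}
If $\cm$ is definable and $\ck$ is accessible, then $\cm(\ck)$ is an accessible $\infty$-cosmos and $\cm(\ck)\to\ck^\isf$ is an accessible cosmological embedding.
\end{theorem}

\begin{proof}
The subcategory $\cm(\ck)$ is replete and closed under cosmological limits, because $\cm$ is so and the representables are cosmological. Moreover $\ck^\isf$ is accessible \cite[Proposition~4.1]{BL}. It remains to show that $\cm(\ck)$ is definable.

Take $\lambda$ as in Proposition~\ref{prop:BL}(1). We claim that it suffices to impose the defining conditions for $C$ and $c$ in $\ck_\lambda$. Suppose that $p$ satisfies these, and write an arbitrary $C$ as a $\lambda$-filtered colimit of objects $G_i\in\ck_\lambda$. This is a homotopy colimit, so $\ck(C,p)$ is both the strict limit and the homotopy limit of the $\ck(G_i,p)$. By Proposition~\ref{prop:BL}(2), the limit cone lies in $\cm$ and is a limit there. Any map $G\to C$ with $G\in\ck_\lambda$ factors through some $G_i$, and so induces a morphism of $\cm$.

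It follows that for $c\colon C\to D$, each composite
\[
\ck(D,p)\to\ck(C,p)\to\ck(G_i,p)
\]
lies in $\cm$, and therefore so does $\ck(c,p)$. In the same way $\ck(C,f)$ lies in $\cm$ if all the $\ck(G_i,f)$ do. This proves the claim.

Let $\cm$ be defined by $R$, $T$ and $\Phi$. Send $p$ to the structure made up of the $R\,\ck(G,p)$ for $G\in\ck_\lambda$, with the maps $R\,\ck(g,p)$ for $g$ in $\ck_\lambda$ as further operations. This functor is accessible. That each $R\,\ck(G,p)$ satisfies $T$, and each $R\,\ck(g,p)$ preserves $\Phi$, is expressed by a set of sentences. The morphisms of $\cm(\ck)$ are those preserving all the copies of $\Phi$. Theorem~\ref{thm:cosmos} now applies.
\end{proof}

For $\cm=\Rari(\qCat)$ we have $\cm(\ck)=\Rari(\ck)$ by \cite[Proposition~5.1]{BL}. So Example~\ref{ex:lali} recovers \cite[Theorem~5.7]{BL} as one instance of Theorem~\ref{thm:representable}.

\subsection{Free constructions and localizations}

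Say that a subcategory is \emph{closed under limits} if it is complete and its inclusion preserves limits.

\begin{corollary}\label{cor:reflection}
Let $\cd$ be a definable subcategory of a presentable $\infty$-category $\cc$, closed under limits. Then $\cd$ is presentable and the inclusion has a left adjoint. If $\cd$ is full, then it consists of the objects local with respect to a set of morphisms.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:presentable} with the adjoint functor theorem \cite[Corollary~5.5.2.9]{HTT} and with the fact that accessible localizations are generated by sets of morphisms \cite[Proposition~5.5.4.2]{HTT}.
\end{proof}

For instance, a class of spaces which is closed under homotopy limits, and is described by any set of sentences about homotopy or homology groups, is the class of local objects for a set of maps. For arbitrary classes of spaces closed under homotopy limits, this cannot be proved in ZFC \cite{CSS}.

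We also obtain an infinitary form of Volger's theorem. A \emph{limit sentence} is one of the form $\forall x\,(\phi(x)\to\exists!y\,\psi(x,y))$, where $x$ and $y$ are families of variables and $\phi$ and $\psi$ are conjunctions of atomic formulas.

\begin{corollary}
The models of an infinitary theory are closed under limits in $\Str\,\Sigma$ if and only if the theory is equivalent to a set of limit sentences.
\end{corollary}

\begin{proof}
Limit sentences are preserved by limits. Conversely, by Corollary~\ref{cor:reflection} the models are the structures orthogonal to a set of homomorphisms $f\colon A\to B$. Orthogonality to $f$ is expressed by a limit sentence, with variables $x$ indexed by $A$ and $y$ indexed by $B$.
\end{proof}

\subsection{Second-order definitions}

Finally, we show that neither kind of second-order quantifier can be added to Definition~\ref{def:main}.

\begin{example}
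The small categories with all small colimits, together with the functors preserving them, form a cosmologically embedded $\infty$-cosmos in $\Cat$. Its objects are the preorders in which every subset has a join, so it is defined using universal quantification over subsets. For each $\kappa$, the ordinals $\xi+1$ with $\xi<\kappa$ form a $\kappa$-directed diagram in it. The colimit in $\Cat$ is $\kappa$, which has no greatest element. So the embedding is not accessible.
\end{example}

\begin{example}
The subgroups of powers of $\mathbb Z$ form, up to isomorphism, a full subcategory of abelian groups which is closed under limits. It is defined by a single existential quantifier over functions: there is an $h\colon X\times X\to\mathbb Z$ with each $h(x,-)$ additive and with $h(x,x)\ne0$ for $x\ne0$.

Suppose that there are no measurable cardinals. By a theorem of \L o\'s \cite[Chapter~III]{EM}, every homomorphism $\mathbb Z^\kappa\to\mathbb Z$ then depends on finitely many coordinates. The reduced power of $\mathbb Z$ by the filter of cobounded subsets of $\kappa$ is therefore a non-zero group with no non-zero homomorphism to $\mathbb Z$. It is a $\kappa$-directed colimit of powers of $\mathbb Z$, and $\kappa$ is arbitrary, so the inclusion of the subcategory is not accessible. Thus the existential second-order version of Theorem~\ref{thm:presentable} is not provable in ZFC.
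\end{example}

\end{document}
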